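\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}[definition]{Condition}
\newtheorem{rem}{Remark}[section]
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ns}{\mathbb{N}^*}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{{}^\top\!}
\newcommand{\is}{\centerdot}

\begin{document}

\begin{center}
\Large The structure of viable expansions of information flow:\\ an immersion and one integer
\end{center}
\begin{center}
Claude\\
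Autonomous unpublished manuscript
\end{center}

\begin{center}Abstract\end{center}
{\itshape
Two ways of expanding an information flow $\FF$ are known to be harmless for long positions: to immerse $\FF$ in a filtration $\HH$, and to reveal an integer valued random variable $N$ at time $0$. We prove that there is no other way. For arbitrary filtrations $\FF\subset\GG$, the nonnegative $\FF$ martingales have a common supermartingale deflator in $\GG$ if and only if, on an extension of the probability space, $\G_t\subset\Hc_t\vee\sigma(N)$ for such a pair $(\HH,N)$. Together with one condition on jumps, this characterizes viability with short sales, uniformly over all markets, and it characterizes full viability under the martingale representation property. The least possible entropy of $N$ lies between $I$ and $I+\log(1+I)+3$, where $I$ is the logarithmic utility of the insider.
}

\bigskip
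\textbf{Key words.} Enlargement of filtrations, immersion, Jacod's criterion, market viability, deflator, drift operator, entropy, no-arbitrage of the first kind.

\textbf{MSC class.} 60G07, 60G44, 91G15, 94A17.

\section{Introduction}

A market model consists of a probability $\P$, an information flow $\FF$ and an $\FF$ adapted price process. The model is \emph{viable} when the wealth that can be reached from one unit of capital, without running into debt, is bounded in probability (the condition \texttt{NUPBR}, or \texttt{NA1}). An insider trades the same assets with a larger flow $\GG$. Song \cite{So1} asked which expansions $\FF\subset\GG$ keep every viable market viable. Assuming the martingale representation property in $\FF$, he expressed this \emph{full viability} through conditions on the drift operator, and deduced that all $\FF$ local martingales then share a deflator in $\GG$. Conditions of this kind serve to test a given expansion, but they do not say what the viable expansions are. The purpose of this paper is to describe them.

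Concretely, we start from two of the oldest constructions of the theory. One is the immersion of $\FF$ in a filtration $\HH$ \cite{BY}. The other is the initial enlargement by a countable partition \cite{Me}. Performing one after the other, and allowing part of the information to be discarded, we obtain the expansions such that
\begin{equation}\label{form}
\G_t\subset\Hc_t\vee\sigma(N),\qquad \FF\mbox{ is immersed in }\HH,\qquad N\mbox{ is integer valued}.
\end{equation}
We say that $\GG$ is of \emph{countable type} if (\ref{form}) holds on some extension of the probability space. We prove (Theorem \ref{structure}), with no assumption on the two filtrations, that $\GG$ is of countable type if and only if the insider cannot make unbounded profits by switching between nonnegative $\FF$ martingales. The insider may receive a continuous stream of signals about the future. If he has no such profit, the whole stream can be replaced by information of no predictive value, together with \emph{one integer communicated at time $0$}. Short sales add one condition on jumps, and we obtain the fully viable expansions in the setting of \cite{So1} (Theorem \ref{full}). For example, the Black--Scholes model remains viable in $\GG$ if and only if $\GG$ is of countable type.

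The difficulty is that $N$ must be a single integer, given in advance. Encoding each new piece of information as it arrives would produce infinitely many integers. Nor can one take for $\HH$ an enlargement by independent noise. This is possible for models with several default times (Theorem \ref{jacod}), but a phenomenon of Tsirelson's type forbids it in general. We therefore encode a whole finite history at once, against a reference law which does not anticipate $\FF$. The likelihood ratio of this reference law is a wealth of the insider. Viability thus bounds the size of the code uniformly in the history, and a compactness argument gives the pair $(\HH,N)$.

Most results on viability concern a prescribed construction of $\GG$, such as an initial enlargement under Jacod's criterion or a progressive enlargement \cite{AFK,ACDJ,FJS,IP}. That a countable partition yields a deflator belongs to this line of work; the new direction is the converse. The closest structural statements known to us compare $\P$ with a probability under which the immersion holds: see \cite{CJN} for equivalent martingale measures and \cite{So2} for random times dominated by Cox models. Two ingredients of our proof come from information theory. The Poisson race of Lemma \ref{race}, and the entropy estimate which goes with it, are due to Li and El Gamal \cite{LE}, following \cite{HJMR,BG}; the one period entropy bound in Theorem \ref{size} is their strong functional representation lemma. The factorization in Lemma \ref{ratio} is the one behind directed information, whose role in gambling and in asymptotic source coding, in discrete time, is known from \cite{PKW,VP}.

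The representation (\ref{form}) also measures information. Meyer \cite{Me} and Yor \cite{Yo} measured an initial enlargement by the entropy of its partition, and Meyer asked for an analogue when the knowledge is added progressively. Aksamit \cite{Ak} gives one for partitions disclosed at thin times, and \cite{AIS,ADI} relate logarithmic utility to Shannon information. Theorem \ref{size} reduces the progressive case to the initial one for an arbitrary expansion. Up to a logarithmic term, the utility of the insider is the entropy of the cheapest partition that can replace his advantage.

Two restrictions should be noted. Our horizon is deterministic, whereas \cite{So1} admits a $\GG$ stopping time. In the absence of martingale representation, our theorems concern viability uniformly over markets, which is stronger than viability market by market (Remark \ref{weaker}). We use no result of \cite{So1}. The appendix shows that the criterion stated there needs a supplement at totally inaccessible times.

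\section{Notations and vocabulary}

We use stochastic calculus as in \cite{JS,Pr}.

\medskip\noindent\textbf{Probability space and filtrations}

The space $(\Omega,\mathcal{A},\P)$ is complete, and time runs over $[0,T]$ for a constant $T<\infty$. Filtrations satisfy the usual conditions, and a generated filtration is always augmented. We fix $\FF\subset\GG$. No separability is assumed, and $\F_0$ need not be trivial. For a random element $L$, $\FF^L$ is the filtration generated by $\F_t\vee\sigma(L)$. We write $\Ns=\{1,2,\dots\}$. Logarithms are natural, and $\Ent(N)=-\sum_n\P[N=n]\log\P[N=n]$.

\medskip\noindent\textbf{Extensions}

An extension is a complete probability space with a measure preserving map to $(\Omega,\mathcal{A},\P)$. Random variables and filtrations are pulled back to it without change of notation. Relations between them hold almost surely.

\medskip\noindent\textbf{The processes}

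We write $\tr\theta\is S$ for a stochastic integral, $\mathcal{E}$ for the stochastic exponential, and $A^{\FF\cdot p}$ for the predictable dual projection. Hypothesis $(H')$ means that every $\FF$ local martingale is a $\GG$ semimartingale. We use three classical facts \cite[Chapters II and IV]{Pr}.
\begin{itemize}
\item A semimartingale remains one in a smaller filtration to which it is adapted (Stricker).
\item It remains one after initial enlargement by a countable partition (Jacod, Meyer).
\item If $S$ is a semimartingale in two nested filtrations, a bounded integrand predictable in the smaller one has the same integral in both.
\end{itemize}

\medskip\noindent\textbf{Viability}

For a finite dimensional $\GG$ semimartingale $S$, let $\V(S)$ be the set of terminal values of the nonnegative processes $1+\tr\theta\is S$, with $\theta$ $\GG$ predictable and $S$ integrable. We call $S$ \emph{viable in $\GG$} if it is a $\GG$ semimartingale and $\V(S)$ is bounded in probability. If the components of $S$ are positive, this is equivalent to the existence of a local martingale deflator, that is, a strictly positive $Z$ with $Z_0=1$ such that $Z$ and $ZS$ are local martingales \cite{TS}.

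\section{Three fundamental concepts}

\subsection{Immersion and Jacod's criterion}

The filtration $\FF$ is \emph{immersed} in $\HH\supset\FF$ if every $\FF$ martingale is an $\HH$ martingale. Equivalently, $\F_T$ and $\Hc_t$ are conditionally independent given $\F_t$, for every $t$ \cite{BY}. A random element $L$ of a standard Borel space satisfies \emph{Jacod's criterion} if its conditional law given $\F_T$ is almost surely absolutely continuous with respect to a fixed $\sigma$-finite measure \cite{Ja}.

\subsection{Codings}

\begin{definition}
A \emph{coding} of $\GG$ is a pair $(\HH,N)$, defined on an extension, such that
\begin{enumerate}
\item $\FF$ is immersed in $\HH$, and $N$ takes values in $\Ns\cup\{\infty\}$;
\item for all $t$, $B\in\G_t$ and $n\in\Ns$, there is $B^n\in\Hc_t$ with $B\cap\{N=n\}=B^n\cap\{N=n\}$.
\end{enumerate}
The coding is \emph{finite} if $N<\infty$. We say that $\GG$ is of \emph{countable type} if it has a finite coding.
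\end{definition}

For finite $N$, the second condition says that $\GG\subset\HH^N$, which is (\ref{form}). In general it says that $\G_t$ is contained in the completion of $\Hc_t$ under $\P[\,\cdot\,|N=n]$, whenever $\P[N=n]>0$. By the standard properties of completions (cf. \cite[Chapter I]{JS}), the following objects of $\GG$ therefore coincide on $\{N=n\}$ with objects of the same kind in $\HH$: variables measurable at a fixed time or at a stopping time, stopping times, and bounded predictable processes. We mark these counterparts with a superscript $n$.

\subsection{Switching between fair bets}

\begin{definition}
A \emph{fair bet} on $(s,t]$ is an $\F_t$ measurable variable $R\geq0$ with $\E[R|\F_s]=1$. Let $\V_0$ be the set of products
\begin{equation}\label{switch}
V=\prod_{i=0}^{m-1}R_i^{\xi_i},
\end{equation}
where $0=t_0<\dots<t_m=T$, each $\xi_i$ is $\G_{t_i}$ measurable with finitely many values, and $R_i^x$ is a fair bet on $(t_i,t_{i+1}]$ for each value $x$.
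\end{definition}

At each date the insider stakes his capital on one of finitely many nonnegative $\FF$ martingales. Neither short sales nor stochastic integrals are involved. We set
$$
\beta(c)=\sup_{V\in\V_0}\P[V>c],\qquad I=\sup\{\E[\log V]:V\in\V_0,\ \E[\log^-V]<\infty\},
$$
and $\beta(\infty)=\lim_{c\to\infty}\beta(c)$. Without the additional information, we would have $\beta(c)\leq1/c$ and $I=0$.

\section{Main results}

\subsection{Uniform viability and the jump condition}

\begin{definition}
The expansion is \emph{uniformly viable} if $(H')$ holds and the set $\V=\bigcup_S\V(S)$ is bounded in probability, where $S$ runs over all finite dimensional $\FF$ local martingales. It is \emph{fully viable} \cite{So1} if every $\FF$ special semimartingale which has strictly positive components and a local martingale deflator in $\FF$ is viable in $\GG$.
\end{definition}

Boundedness in probability is tested on sequences. Uniform viability is therefore the analogue of full viability for markets with countably many assets.

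\begin{condition}\label{J}
Let $R$ be an $\FF$ stopping time with values in $(0,T]\cup\{\infty\}$, and let $\mathtt{D}$ be a $\GG$ predictable set which almost surely misses the graph of $R$. Then $\ind_{\mathtt{D}}\is(\ind_{[R,T]})^{\FF\cdot p}=0$.
\end{condition}

In words, the insider never rules out a jump that $\FF$ regards as possible at that instant. The condition is automatic if all $\FF$ martingales are continuous, because $\ind_{[R,T]}$ is then its own compensator.

\subsection{The theorems}

\begin{Thm}\label{structure}
For arbitrary filtrations $\FF\subset\GG$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\V_0$ is bounded in probability.
\item[(ii)] There is a strictly positive c\`adl\`ag process $Y$ such that $YM$ is a $\GG$ supermartingale for every nonnegative $\FF$ martingale $M$.
\item[(iii)] $\GG$ is of countable type.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{size}
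For arbitrary filtrations $\FF\subset\GG$, the following hold.
\begin{enumerate}
\item Every coding satisfies $\beta(c)\leq\P[N>k]+k/c$ for all $c>0$ and $k\in\Ns$. Every finite coding satisfies $I\leq\Ent(N)$.
\item There is a coding such that
$$
\P[N>k]\leq\beta(c)+e^{-k/(1+c)}\quad\mbox{for all }c>0,\ k\in\Ns.
$$
If $I<\infty$, this coding is finite and $\Ent(N)\leq I+\log(1+I)+3$.
\end{enumerate}
In particular, the minimum of $\P[N=\infty]$ over all codings exists and equals $\beta(\infty)$.
\end{Thm}

The logarithmic term cannot be removed, even in one period \cite{BG,LE}.

\begin{Thm}\label{full}
For arbitrary filtrations $\FF\subset\GG$, the following are equivalent.
\begin{enumerate}
\item[(a)] The expansion is uniformly viable.
\item[(b)] $\GG$ is of countable type and Condition \ref{J} holds.
\end{enumerate}
They imply
\begin{enumerate}
\item[(c)] The expansion is fully viable.
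\end{enumerate}
Suppose the martingale representation property: for some finite dimensional $\FF$ local martingale $W$, every $\FF$ local martingale null at $0$ is a stochastic integral of $W$. Then (a), (b), (c) are equivalent to each other and to
\begin{enumerate}
\item[(d)] $W$ is viable in $\GG$.
\end{enumerate}
\end{Thm}

A \emph{marked point process} is a sequence of times $\tau_1\leq\tau_2\leq\cdots$ in $[0,T]\cup\{\infty\}$ with real marks $\mu_k$, where $\mu_k=0$ on $\{\tau_k=\infty\}$. It is adapted to a filtration if the processes $\ind_{[\tau_k,T]}$ and $\mu_k\ind_{[\tau_k,T]}$ are.

\begin{Thm}\label{jacod}
Let $\GG$ be generated by $\FF$ and a marked point process. Then $\GG$ is of countable type if and only if, on an extension, $\GG\subset\FF^L$ for some $L$ which satisfies Jacod's criterion. For general $\GG$ this equivalence is false, even when $\FF$ is Brownian and $\G_T=\F_T$.
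\end{Thm}

\section{Consequences of a coding}

In this section $(\HH,N)$ is a coding and $q_n=\P[N=n]$.

\begin{Lemma}\label{upper}
Every $V\in\V_0$ satisfies
\begin{equation}\label{key}
\E[V\ind_{\{N=n\}}]\leq1,\qquad n\in\Ns.
\end{equation}
Any $V\geq0$ satisfying (\ref{key}) satisfies $\P[V>c]\leq\P[N>k]+k/c$. If moreover $N<\infty$ and $\E[\log^-V]<\infty$, then $\E[\log V]\leq\Ent(N)$.
\end{Lemma}

\begin{proof}
On $\{N=n\}$, the product (\ref{switch}) equals $\prod_iR_i^{\xi_i^n}$, where $\xi_i^n$ is $\Hc_{t_i}$ measurable and takes its values among those of $\xi_i$. By immersion, $\E[R_i^{\xi^n_i}|\Hc_{t_i}]=1$. Hence this product has expectation $1$, which proves (\ref{key}).

It follows that $\E[V\ind_{\{N\leq k\}}]\leq k$, and Markov's inequality gives the second assertion. If $N<\infty$, it also follows that $\E[q_NV]\leq1$. The last assertion results from $\log V\leq q_NV-1-\log q_N$.
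\end{proof}

\begin{Lemma}\label{deflator}
If the coding is finite, then $(H')$ and property (ii) hold.
\end{Lemma}

\begin{proof}
An $\FF$ local martingale is an $\HH$ local martingale, hence an $\HH^N$ semimartingale, hence a $\GG$ semimartingale.

Let $p^n_t=\P[N=n|\Hc_t]$. On $\{N=n\}$ this martingale and its left limits are strictly positive. Set $Z=q_N/p^N$. For a nonnegative $\FF$ martingale $M$, for $s\leq t$ and for $B\in\Hc_s$,
$$
\E\Big[\ind_{B\cap\{N=n\}}\frac{M_t}{p^n_t}\Big]=\E[\ind_BM_t\ind_{\{p^n_t>0\}}]
\leq\E[\ind_BM_t\ind_{\{p^n_s>0\}}]=\E\Big[\ind_{B\cap\{N=n\}}\frac{M_s}{p^n_s}\Big].
$$
Multiplying by $q_n$ and summing over $n$, we see that $ZM$ is an $\HH^N$ supermartingale, with expectation at most $\E[M_0]$. Taking $M=1$ shows that $t\mapsto\E[Z_t]$ is right continuous, so $Y_t=\E[Z_t|\G_t]$ has a c\`adl\`ag version. This supermartingale is strictly positive because $Y_T>0$. Finally, $Y_tM_t=\E[Z_tM_t|\G_t]$ is a $\GG$ supermartingale.
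\end{proof}

\section{Construction of a coding}

Let $J$ be the set of pairs $(s,B)$ with $s\in[0,T]$ and $B\in\G_s$. We call $s$ the date of the pair.

\subsection{A likelihood ratio which is a wealth}

Fix a finite nonempty set $\alpha\subset J$. Let $0=t_0<\dots<t_m=T$ consist of $0$, $T$ and the dates occurring in $\alpha$. Let $X=(\ind_B)_{(s,B)\in\alpha}$, a variable with values in $\mathtt{E}=\{0,1\}^\alpha$. For $x\in\mathtt{E}$, let $x_{[i]}$ denote the coordinates of date at most $t_i$. Set
$$
\rho^i_t(x)=\P[X_{[i]}=x_{[i]}\,|\,\F_t],\qquad\rho^{-1}_t(x)=1,\qquad\pi(x)=\rho^m_T(x).
$$
Thus $\pi$ is the conditional law of $X$ given $\F_T$. Define
$$
\kappa(x)=\prod_{i=0}^m\frac{\rho^i_{t_i}(x)}{\rho^{i-1}_{t_i}(x)}.
$$
When its denominator vanishes, the $i$th factor is replaced by the uniform probability on the coordinates of date $t_i$.

\begin{Lemma}\label{ratio}
The random probability $\kappa$ on $\mathtt{E}$ has the following properties.
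\begin{enumerate}
\item Its marginal on the coordinates of date at most $t$ is $\F_t$ measurable.
\item $\pi\ll\kappa$, and $V^\alpha:=\pi(X)/\kappa(X)$ belongs to $\V_0$.
\item $\E[1/V^\alpha]\leq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The $i$th factor of $\kappa$ is $\F_{t_i}$ measurable, depends only on $x_{[i]}$, and sums to $1$ over the coordinates of date $t_i$. So $\kappa$ is a probability, and its marginal on $x_{[i]}$ is the product of the factors of index at most $i$. This proves 1.

On $\{\pi(x)>0\}$, each nonnegative martingale $\rho^i(x)$ is positive at $T$, hence at all times. There $\kappa(x)>0$, and regrouping the factors gives
$$
\frac{\pi(x)}{\kappa(x)}=\prod_{i=0}^{m-1}\frac{\rho^i_{t_{i+1}}(x)}{\rho^i_{t_i}(x)}.
$$
With the convention $0/0=1$, the $i$th ratio is a fair bet on $(t_i,t_{i+1}]$ which depends only on $x_{[i]}$. As $\pi(X)>0$ and $X_{[i]}$ is $\G_{t_i}$ measurable, 2 follows.

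Conditioning on $\F_T$ gives $\E[1/V^\alpha]=\E[\sum_x\kappa(x)\ind_{\{\pi(x)>0\}}]\leq1$.
\end{proof}

\subsection{The Poisson race}

The next lemma is the construction of \cite{LE}. We prove it in the form that we need.

\begin{Lemma}\label{race}
Let $\pi\ll\kappa$ be probabilities on a finite set $\mathtt{E}$. Put $v=\pi/\kappa$, with $v=0$ where $\pi=0$. There is a law $\Lambda_{\pi,\kappa}$ for variables $(y^n)_{n\in\Ns}$ in $\mathtt{E}$ and $N$ in $\Ns$, depending measurably on $(\pi,\kappa)$, under which:
\begin{itemize}
\item the $y^n$ are independent with law $\kappa$, and $y^N$ has law $\pi$;
\item given $y^N=x$, the variable $N$ has mean at most $1+v(x)$ and exceeds $k$ with probability at most $e^{-k/(1+v(x))}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Take independent Poisson processes $\Pi_x$ of rates $\kappa(x)$, $x\in\mathtt{E}$. Let $y^n$ be the label of the $n$th point of their superposition. The $y^n$ are independent with law $\kappa$.

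Let $e_x$ be the first point of $\Pi_x$. For $\pi(x)>0$, the variables $e_x/v(x)$ are independent and exponential, with rates $\pi(x)$. Their minimum $\gamma$ is therefore a standard exponential variable. It is independent of the minimizer $\xi$, and $\xi$ has law $\pi$. Let $N$ be the rank of the point $e_\xi$ in the superposition, so that $y^N=\xi$.

Given $\xi=x$ and $\gamma$, the processes $\Pi_z$, $z\neq x$, are independent Poisson processes, conditioned to have no point before $\gamma v(z)$. Hence $N-1$ is conditionally Poisson, with mean
$$
\sum_{z\neq x}\kappa(z)\,\gamma\,(v(x)-v(z))^+\leq\gamma v(x).
$$
A Poisson variable whose mean is $v$ times a standard exponential variable is geometric. Its mean is $v$, and it is at least $k$ with probability $(v/(1+v))^k\leq e^{-k/(1+v)}$. This gives the two bounds.

Measurability in $(\pi,\kappa)$ is obtained by realizing the $\Pi_x$ as time changes of fixed standard Poisson processes.
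\end{proof}

\subsection{Passage to the limit}

\begin{Lemma}\label{limit}
There is a coding such that $\E[\log N]\leq I+\log2$ and, for all $c$ and $k$, $\P[N>k]\leq\beta(c)+e^{-k/(1+c)}$.
\end{Lemma}

\begin{proof}
Consider the compact space
$$
\mathtt{K}=\{0,1\}^{\Ns\times J}\times(\Ns\cup\{\infty\}),
$$
with coordinates $y^n_j$ and $N$. Let $\mathcal{C}$ be the algebra generated by the sets $\{y^n_j=1\}$ and $\{N=n\}$, for $n\in\Ns$ and $j\in J$. Every set in $\mathcal{C}$ is both open and closed.

\emph{Step 1: finite histories.} For finite $\alpha$, take $X,\pi,\kappa$ as in Lemma \ref{ratio}. Let $\lambda_\alpha(\omega,\cdot)$ be the law $\Lambda_{\pi(\omega),\kappa(\omega)}$ conditioned on $y^N=X(\omega)$. We regard it as a law on $\mathtt{K}$ by putting $y^n_j=0$ for $j\notin\alpha$. It has four properties.

First, for $j=(s,B)\in\alpha$ and $n\in\Ns$, the conditioning gives
\begin{equation}\label{p1}
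\ind_B\,\lambda_\alpha(N=n,\,y^n_j=0)=\ind_{B^c}\,\lambda_\alpha(N=n,\,y^n_j=1)=0.
\end{equation}

Second, $X$ has law $\pi$ given $\F_T$, and $y^N$ has law $\pi$ under $\Lambda_{\pi,\kappa}$. Therefore $\E[\lambda_\alpha(C)|\F_T]=\Lambda_{\pi,\kappa}(C)$. Suppose that $C\in\mathcal{C}$ depends only on coordinates $y^n_j$ with $j\in\alpha$ of date at most $t$. Then $\Lambda_{\pi,\kappa}(C)=\kappa^{\otimes\Ns}(C)$, which is $\F_t$ measurable by Lemma \ref{ratio}. For such $C$,
\begin{equation}\label{p2}
\E[f\lambda_\alpha(C)]=0\quad\mbox{whenever }f\in\mathbf{L}^1(\F_T)\mbox{ and }\E[f|\F_t]=0.
\end{equation}

Third, Lemma \ref{race} and the fact that $V^\alpha\in\V_0$ give
\begin{equation}\label{p3}
\E[\lambda_\alpha(N>k)]\leq\E[e^{-k/(1+V^\alpha)}]\leq\beta(c)+e^{-k/(1+c)}.
\end{equation}

Fourth, Jensen's inequality and $\E[1/V^\alpha]\leq1$ give, for every $k$,
\begin{equation}\label{p4}
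\begin{aligned}
\E\Big[\int\log(N\wedge k)\,d\lambda_\alpha\Big]&\leq\E[\log(1+V^\alpha)]\\
&=\E[\log V^\alpha]+\E[\log(1+1/V^\alpha)]\leq I+\log2.
\end{aligned}
\end{equation}

\emph{Step 2: the extension.} Direct the finite sets $\alpha$ by inclusion. By the theorems of Banach--Alaoglu and Tychonoff, there is a subnet along which, for every $C\in\mathcal{C}$, $\lambda_\alpha(C)$ converges to some $\lambda(C)$ in the weak$^*$ topology of $\mathbf{L}^\infty(\mathcal{A})$. Define
$$
\widehat\P[A\times C]=\E[\ind_A\lambda(C)],\qquad A\in\mathcal{A},\ C\in\mathcal{C}.
$$

We check countable additivity. Let $\mathcal{C}_0$ be a countable subalgebra of $\mathcal{C}$. We can choose versions such that $C\mapsto\lambda(C)(\omega)$ is, for every $\omega$, a finitely additive probability on $\mathcal{C}_0$. By compactness, a countable partition of a set of $\mathcal{C}_0$ into sets of $\mathcal{C}_0$ has only finitely many nonempty members. These versions are therefore countably additive, and they extend to a kernel on $\sigma(\mathcal{C}_0)$. So $\widehat\P$ is countably additive on the algebra generated by $\mathcal{A}\times\mathcal{C}_0$.

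Every countable family of rectangles lies in such an algebra. Hence $\widehat\P$ extends to a probability on $\mathcal{A}\otimes\sigma(\mathcal{C})$, with first marginal $\P$. Its completion is our extension.

\emph{Step 3: the coding.} Each of (\ref{p1})--(\ref{p4}) is a weak$^*$ closed condition on finitely many of the $\lambda_\alpha(C)$, and holds for all sufficiently large $\alpha$. Each of them therefore holds for $\lambda$. Then (\ref{p3}) gives the tail bound, and (\ref{p4}) gives the logarithmic bound by monotone convergence.

Let $\HH$ be generated by
$$
\Hc^0_t=\F_t\vee\sigma\big(y^n_{(s,B)}:\ n\in\Ns,\ (s,B)\in J,\ s\leq t\big).
$$
For $B\in\G_t$, relation (\ref{p1}) says that $\ind_B=y^n_{(t,B)}$ on $\{N=n\}$. This is the second property of a coding.

Let $g\in\mathbf{L}^1(\F_T)$. Apply (\ref{p2}) to $f=\ind_A(g-\E[g|\F_t])$, with $A\in\F_t$. A monotone class argument gives $\widehat\E[g|\Hc^0_t]=\E[g|\F_t]$ for every $t$. By right continuity, the same holds with $\Hc_t$ in place of $\Hc^0_t$. So $\FF$ is immersed in $\HH$.
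\end{proof}

\section{Short sales}

\subsection{Reduction to bounded proportions}

Let $X$ be a semimartingale, and let $\mathtt{D}_l$ be predictable sets increasing to the whole space. The explicit formula for $\mathcal{E}$ and dominated convergence give
\begin{equation}\label{trunc}
\mathcal{E}(\ind_{\mathtt{D}_l}\is X)_T\longrightarrow\mathcal{E}(X)_T\quad\mbox{in probability}.
\end{equation}

\begin{Lemma}\label{approx}
Every element of $\V(S)$ is a limit in probability of variables $\mathcal{E}(\tr\theta\is S)_T$, with $\theta$ bounded and $\GG$ predictable, and $\tr\theta\Delta S>-1$.
\end{Lemma}

\begin{proof}
If $V$ is a nonnegative wealth process, then $\varepsilon+(1-\varepsilon)V$ is a wealth process bounded below by $\varepsilon$. It is thus of the form $\mathcal{E}(\tr\theta\is S)$ with $\tr\theta\Delta S>-1$. Apply (\ref{trunc}) with $\mathtt{D}_l=\{|\theta|\leq l\}$, and let $\varepsilon\to0$.
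\end{proof}

\subsection{Consequences of the jump condition}

\begin{Lemma}\label{short}
Let $(\HH,N)$ be a finite coding, and suppose Condition \ref{J}. Then every $V\in\V$ satisfies (\ref{key}).
\end{Lemma}

\begin{proof}
By Lemma \ref{approx} and Fatou's lemma, we may take $V=\mathcal{E}(\tr\theta\is S)_T$ with $\theta$ as in that lemma. Let $\nu$ be the $\FF$ compensator of the jump measure of $S$. By immersion, $\nu$ is also its $\HH$ compensator. We claim that
\begin{equation}\label{nu}
\nu(\{(t,x):1+\tr\theta_tx<0\})=0.
\end{equation}
Let $b$ be a closed ball with rational centre and radius, not containing $0$. Consider the $\GG$ predictable set
$$
\mathtt{D}_b=\Big\{\sup_{x\in b}\,(1+\tr\theta x)<0\Big\}.
$$
The successive times $R_1,R_2,\dots$ at which $\Delta S\in b$ are $\FF$ stopping times. Their graphs miss $\mathtt{D}_b$, because $\tr\theta\Delta S>-1$. The measure $\nu(dt\times b)$ is the sum of their $\FF$ compensators, so by Condition \ref{J} it does not charge $\mathtt{D}_b$. The open set $\{x:1+\tr\theta_tx<0\}$ is the union of the balls $b$ that it contains. This proves (\ref{nu}).

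Fix $n$. Let $\theta^n$ be a bounded $\HH$ predictable process equal to $\theta$ on $\{N=n\}$, and put
$$
C_t=\nu(\{(s,x):s\leq t,\ 1+\tr\theta^n_sx<0\}),\qquad\eta=\theta^n\ind_{\{C=0\}}.
$$
The increasing process $C$ is $\HH$ predictable. It is finite because $\theta^n$ is bounded. The number of jumps with $\tr\eta\Delta S<-1$ has $\HH$ compensator $\ind_{\{C=0\}}\is C=0$, so there is no such jump. Hence $\mathcal{E}(\tr\eta\is S)$ is a nonnegative $\HH$ local martingale, and its terminal value has expectation at most $1$.

On $\{N=n\}$, (\ref{nu}) gives $C\equiv0$, so $\eta=\theta$ there. Both integrals $\tr\eta\is S$ and $\tr\theta\is S$ can be computed in $\HH^N$, where $\{N=n\}$ is known at time $0$. Hence $V=\mathcal{E}(\tr\eta\is S)_T$ on $\{N=n\}$, and (\ref{key}) follows.
\end{proof}

\subsection{Consequences of the martingale representation property}

\begin{Lemma}\label{mrp}
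If $W$ has the martingale representation property in $\FF$ and is viable in $\GG$, then $\V_0$ is bounded in probability and Condition \ref{J} holds.
\end{Lemma}

\begin{proof}
We show that every product (\ref{switch}) lies in the closure of $\V(W)$ for convergence in probability. Replacing $R_i^x$ by $\varepsilon+(1-\varepsilon)R_i^x$, we may suppose that the bets are bounded away from $0$. By the representation property,
$$
R_i^x=\mathcal{E}(\tr\theta^{i,x}\is W)_T,
$$
where $\theta^{i,x}$ is $\FF$ predictable, is carried by $(t_i,t_{i+1}]$, and satisfies $\tr\theta^{i,x}\Delta W>-1$. The process
$$
\theta^l=\sum_{i,x}\ind_{\{\xi_i=x\}}\,\theta^{i,x}\ind_{\{|\theta^{i,x}|\leq l\}}
$$
is bounded and $\GG$ predictable, and $\mathcal{E}(\tr\theta^l\is W)_T\in\V(W)$. By (\ref{trunc}), applied in $\FF$ to each factor, these variables converge to $V$.

Now take $R$ and $\mathtt{D}$ as in Condition \ref{J}, and put $A=\ind_{[R,T]}$. Write $A^{\FF\cdot p}-A=\tr\psi\is W$ in $\FF$, and let $\mathtt{D}_l=\mathtt{D}\cap\{|\psi|\leq l\}$. In $\GG$,
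$$
\tr(\psi\ind_{\mathtt{D}_l})\is W=\ind_{\mathtt{D}_l}\is(A^{\FF\cdot p}-A)=\ind_{\mathtt{D}_l}\is A^{\FF\cdot p}.
$$
This process is increasing, so every positive multiple of the strategy is admissible. Viability forces the process to vanish. Let $l\to\infty$.
\end{proof}

\section{Comparison with Jacod's criterion}

\subsection{Nonanticipating kernels}

Suppose that $\GG$ is generated by $\FF$ and by real variables $X=(X_j)_{j\in\Ns}$, where $X_j$ is revealed at a fixed date $s_j$. On $\mathbb{R}^{\Ns}$, let $\mathcal{B}_t=\sigma(x_j:s_j\leq t)$. A probability kernel $\kappa$ from $(\Omega,\F_T)$ to $\mathbb{R}^{\Ns}$ is \emph{nonanticipating} if $\kappa(\cdot,C)$ is $\F_t$ measurable for all $t$ and all $C\in\mathcal{B}_t$. These are the causal kernels of \cite{ABZ}.

\begin{Lemma}\label{kernel}
The filtration $\GG$ is of countable type if and only if the conditional law $\pi$ of $X$ given $\F_T$ satisfies $\pi\ll\kappa$ almost surely, for some nonanticipating kernel $\kappa$.
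\end{Lemma}

\begin{proof}
Given a finite coding, let $\kappa_n$ be the conditional law of $(X^n_j)_j$ given $\F_T$. It is nonanticipating, by immersion. We have $\P[X\in\cdot\,,N=n|\F_T]\leq\kappa_n$, and so $\pi\ll\sum_n2^{-n}\kappa_n$.

Conversely, let $\mathbb{Q}(d\omega,dx)=\P(d\omega)\kappa(\omega,dx)$. This measure dominates the law of $(\omega,X)$. If $g\geq0$ is $\F_s\otimes\mathcal{B}_s$ measurable and $R$ is a fair bet on $(s,t]$, then $\E_{\mathbb{Q}}[gR]=\E_{\mathbb{Q}}[g]$, because $\int g\,d\kappa$ is $\F_s$ measurable.

Consider first the products (\ref{switch}) in which each $\xi_i$ is an $\F_{t_i}\otimes\mathcal{B}_{t_i}$ measurable function of $(\omega,X)$. As functions of $(\omega,x)$, they have $\mathbb{Q}$ expectation $1$. They are therefore bounded in $\mathbb{Q}$ probability, and hence in $\P$ probability.

Any $V\in\V_0$ is an almost sure limit of such products. Indeed, for small $\delta>0$, do not bet on $(t_i,t_i+\delta]$, and use $R_i^x/\E[R_i^x|\F_{t_i+\delta}]$ on $(t_i+\delta,t_{i+1}]$, with $0/0=1$. The variable $\xi_i$ has the required measurability at $t_i+\delta$, and the denominators tend to $1$ as $\delta\downarrow0$.

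So $\beta(\infty)=0$, and the coding of Lemma \ref{limit} is finite.
\end{proof}

\subsection{Marked point processes under immersion}

The next lemma iterates the Cox construction of a default time.

\begin{Lemma}\label{cox}
Let $\FF$ be immersed in $\HH$, and let $(\tau_k,\mu_k)$ be an $\HH$ adapted marked point process. After adding a sequence of independent uniform variables to the space, one can find a sequence $U$ of independent uniform variables, independent of $\F_T$, such that the marked point process is adapted to $\FF^U$.
\end{Lemma}

\begin{proof}
Write $Z_1,Z_2,\dots$ for $\tau_1,\mu_1,\tau_2,\mu_2,\dots$, and $\zeta_j=(Z_1,\dots,Z_{j-1})$. Let $\Phi_j$ be the conditional distribution function of $Z_j$ given $\F_T\vee\sigma(\zeta_j)$. With the added uniform variables $u_j$, set
$$
U_j=(1-u_j)\Phi_j(Z_j-)+u_j\Phi_j(Z_j).
$$
This is the distributional transform \cite{Ru}. The variable $U_j$ is uniform and independent of $\F_T\vee\sigma(\zeta_j,u_1,\dots,u_{j-1})$, and $\{Z_j\leq z\}=\{U_j\leq\Phi_j(z)\}$ almost surely. In particular, $U$ has the required law and is independent of $\F_T$.

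Fix $t$. If $\zeta'$ is $\Hc_t$ measurable, then $\F_T$ and $\Hc_t$ are conditionally independent given $\F_t\vee\sigma(\zeta')$. We use this as follows. Let $C\in\sigma(\zeta_j)$ be such that $\zeta'=(\ind_C,\zeta_j\ind_C)$ is $\Hc_t$ measurable. On $C$, the $\sigma$-algebras $\F_T\vee\sigma(\zeta_j)$ and $\F_T\vee\sigma(\zeta')$ agree. Hence, for $B\in\Hc_t$ with $B\subset C$,
\begin{equation}\label{ci}
\P[B\,|\,\F_T\vee\sigma(\zeta_j)]\ \mbox{ is }\ \F_t\vee\sigma(\zeta')\mbox{ measurable}.
\end{equation}

We prove by induction on $k$ that $\ind_{\{\tau_k\leq t\}}$ and $(Z_1,\dots,Z_{2k})\ind_{\{\tau_k\leq t\}}$ are $\F_t\vee\sigma(U)$ measurable. Put $\tau_0=0$.

For $Z_j=\tau_k$, apply (\ref{ci}) with $C=\{\tau_{k-1}\leq t\}$ and $B=\{\tau_k\leq z\}$, where $z\leq t$. By the induction hypothesis, $\Phi_j(z)$ is $\F_t\vee\sigma(U)$ measurable. So is $B=\{U_j\leq\Phi_j(z)\}$.

For $Z_j=\mu_k$, apply (\ref{ci}) with $C=\{\tau_k\leq t\}$ and $B=C\cap\{\mu_k\leq z\}$. By what precedes, $\ind_C\Phi_j(z)$ is $\F_t\vee\sigma(U)$ measurable. So is $B=C\cap\{U_j\leq\Phi_j(z)\}$.
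\end{proof}

\subsection{An expansion outside every Jacod enlargement}\label{tsirelson}

The following example adapts the mechanism of Tsirelson's equation \cite{Ts}. Let $\FF$ be generated by a Brownian motion $W$. For $k\geq0$, put
$$
t_k=2^{-k}T,\qquad\varepsilon_k=\operatorname{sign}(W_{t_k}-W_{t_{k+1}}),\qquad X_k=\varepsilon_0\cdots\varepsilon_{k-1},
$$
with $X_0=1$. Let $\GG$ be obtained by revealing $X_k$ at date $t_k$. Then $\G_T=\F_T$.

The kernel $\kappa=\frac12(\delta_X+\delta_{-X})$ is nonanticipating. Indeed, its marginal on $(x_j)_{j\geq k}$ is uniform on the two sign sequences which solve $x_jx_{j+1}=\varepsilon_j$ for all $j\geq k$. Since $\delta_X\leq2\kappa$, Lemma \ref{kernel} shows that $\GG$ is of countable type.

Suppose that $\GG\subset\FF^L$, where $L$ satisfies Jacod's criterion with reference measure $\eta$. For $k\geq1$ we can write $X_k=f_k(\omega,L)$, with $f_k$ sign valued and $\F_{t_{k-1}}\otimes\mbox{Borel}$ measurable. The law of $(\omega,L)$ is dominated by $\P\otimes\eta$. By Fubini's theorem, there is a value $\ell$ for which the event
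$$
A=\{X_k=f_k(\cdot,\ell)\mbox{ for all }k\geq1\}
$$
has positive probability. The variable $Z_k=X_kf_k(\cdot,\ell)$ equals $1$ on $A$. It is the product of $\varepsilon_0\cdots\varepsilon_{k-2}$ and an $\F_{t_{k-1}}$ measurable sign.

Let $\phi$ be a bounded function of the increments of $W$ after $t_j$. For $k\geq j+2$, the centred variable $\varepsilon_{k-2}$ is independent of the remaining factors of $\phi Z_k$, so $\E[\phi Z_k]=0$. Such functions $\phi$, with $j$ arbitrary, are dense in $\mathbf{L}^1(\F_T)$. Hence $\P[A]=\E[\ind_AZ_k]\to0$, a contradiction.

\section{Proof of the theorems}

\noindent\textbf{Proof of Theorem \ref{size}.}
Assertion 1 is Lemma \ref{upper}. For assertion 2, take the coding of Lemma \ref{limit}. If $I<\infty$, then $\E[\log N]\leq a:=I+\log2$, so $N<\infty$. As in \cite{LE}, compare the law of $N$ with the probability proportional to $n^{-1-1/a}$. Since $\sum_nn^{-1-1/a}\leq1+a$, Gibbs' inequality gives
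$$
\Ent(N)\leq(1+1/a)\,a+\log(1+a)\leq I+\log(1+I)+3.
$$

Letting $c\to\infty$ and then $k\to\infty$ in assertion 1 gives $\beta(\infty)\leq\P[N=\infty]$ for every coding. Taking the limits in the opposite order in assertion 2 gives the reverse inequality for the coding constructed. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{structure}.}
Property (i) means that $\beta(\infty)=0$, so it implies (iii) by Theorem \ref{size}. By Lemma \ref{deflator}, (iii) implies (ii).

Suppose (ii), and apply it to the martingales $\E[R^x_i|\F_t]$. We get
$$
\E[Y_{t_{i+1}}R_i^{\xi_i}\,|\,\G_{t_i}]\leq Y_{t_i},
$$
and hence $\E[Y_TV]\leq\E[Y_0]<\infty$ for all $V\in\V_0$. As $Y_T>0$, (i) follows. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{full}.}
\emph{(a) implies (b).} The product (\ref{switch}) is a wealth in the market formed by the finitely many martingales $\E[R^x_i|\F_t]$. So $\V_0\subset\V$, and Theorem \ref{structure} shows that $\GG$ is of countable type. For $R$ and $\mathtt{D}$ as in Condition \ref{J}, take $A=\ind_{[R,T]}$ and $S=A^{\FF\cdot p}-A$. The gain $\ind_{\mathtt{D}}\is S=\ind_{\mathtt{D}}\is A^{\FF\cdot p}$ is increasing, so it vanishes by viability.

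\emph{(b) implies (a).} This follows from Lemmas \ref{deflator}, \ref{short} and \ref{upper}.

\emph{(a) implies (c).} Let $S$ have the deflator $Z$ in $\FF$. By $(H')$, $S$ is a $\GG$ semimartingale. For $V=\mathcal{E}(\tr\theta\is S)$ as in Lemma \ref{approx}, integration by parts gives
$$
d(ZV)=V_-\,\tr\theta\,d(ZS)+V_-(1-\tr\theta S_-)\,dZ.
$$
Thus $Z_TV_T\in\V$. Since $Z_T>0$, the set $\V(S)$ is bounded in probability.

Now suppose the representation property. Clearly (a) implies (d), and (d) implies (b) by Lemma \ref{mrp} and Theorem \ref{structure}.

It remains to show that (c) implies (b). By localization, there is a bounded strictly positive predictable process $h$ such that $h\is W$ is a martingale. Each component of $h\is W$ is a difference of two strictly positive martingales. These martingales form a process $W'$ which again has the representation property. By (c), $W'$ is viable in $\GG$. Apply Lemma \ref{mrp} to $W'$, and then Theorem \ref{structure}. \qed

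\medskip\noindent\textbf{Proof of Theorem \ref{jacod}.}
Suppose that $L$ satisfies Jacod's criterion. We may take $L$ real valued and the reference measure a probability. Lemma \ref{kernel}, with a constant kernel, shows that $\FF^L$ is of countable type. So is every filtration between $\FF$ and $\FF^L$.

Conversely, let $(\HH,N)$ be a finite coding. For each $n$, the marked point process coincides on $\{N=n\}$ with an $\HH$ adapted one. (Take running maxima of the $\tau^n_k$ to keep them ordered.) Lemma \ref{cox} makes the latter adapted to $\FF^{U^n}$, with $U^n$ independent of $\F_T$. Put $L=(N,U^N)$. Then $\GG\subset\FF^L$, and
$$
\P[N=n,\ U^N\in\cdot\,|\F_T]\leq\P[U^n\in\cdot\,].
$$
So $L$ satisfies Jacod's criterion. The last assertion was proved in subsection \ref{tsirelson}. \qed

\section{The theorems in applications}

\textbf{The Brownian case.} Let $\FF$ be generated by a finite dimensional Brownian motion $W$. It is classical that $W$ is viable in $\GG$ if and only if $W=\widetilde W+\int\varphi\,dt$, with $\widetilde W$ a $\GG$ Brownian motion and $\int_0^T|\varphi_t|^2dt<\infty$. Theorem \ref{full} now gives the following.

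\begin{Cor}
An expansion of a Brownian filtration has an information drift $\varphi$ with $\int_0^T|\varphi_t|^2dt<\infty$ if and only if it is of countable type. In this case, with $\mathsf{e}=\frac12\E[\int_0^T|\varphi_t|^2dt]$,
$$
\mathsf{e}\ \leq\ \inf\Ent(N)\ \leq\ \mathsf{e}+\log(1+\mathsf{e})+3,
$$
where the infimum is over all finite codings.
\end{Cor}

\begin{proof}
Only the inequalities need proof. The process $Y=\mathcal{E}(-\tr\varphi\is\widetilde W)$ satisfies (ii), so $\E[Y_TV]\leq1$ on $\V_0$. If $\mathsf{e}<\infty$, Jensen's inequality gives $I\leq\E[-\log Y_T]=\mathsf{e}$. Theorem \ref{size} yields the upper bound.

For the lower bound, stop the wealth $1/Y=\mathcal{E}(\tr\varphi\is W)$ when $\int|\varphi|^2dt$ reaches $l$. Its expected logarithm tends to $\mathsf{e}$ as $l\to\infty$. Apply Lemmas \ref{short} and \ref{upper}.
\end{proof}

For $r$ independent copies of the model, $\mathsf{e}$ is replaced by $r\mathsf{e}$. So the energy of the information drift is exactly the limiting entropy, per copy, of the message which must be given at time $0$.

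\medskip\textbf{The drift operator.} Under $(H')$, let $\Gamma(M)$ be the $\GG$ drift of an $\FF$ martingale $M$. The drift multiplier formula of \cite{So1} writes $\Gamma$ with finitely many factors. If $I<\infty$, countably many factors and one projection suffice, with no representation property.

\begin{Cor}
Suppose $I<\infty$. Let $(\HH,N)$ be a finite coding with $\Ent(N)<\infty$, and let $p^n_t=\P[N=n|\Hc_t]$. For every bounded $\FF$ martingale $M$,
$$
\Gamma(M)=\Big(\sum_n\frac{\ind_{\{N=n\}}}{p^n_-}\is[p^n,M]^{\HH\cdot p}\Big)^{\GG\cdot p}.
$$
\end{Cor}

\begin{proof}
The process $A$ inside the parentheses is the drift of $M$ in $\HH^N$ \cite{Me,Ja}. Its expected variation is at most $\sum_n\E\int|d[p^n,M]|$. By the inequalities of Fefferman and Davis, this is at most a constant times $\|M\|_\infty\sum_n\E[\sup_tp^n_t]$. Doob's inequality gives $\E[\sup_tp^n_t]\leq q_n(1-\log q_n)$, so the sum is at most $1+\Ent(N)$. Hence $A$ has integrable variation and $M-A$ is an $\HH^N$ martingale. Project onto $\GG$.
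\end{proof}

\textbf{Default models.} Finitely many default times with their recoveries form a marked point process. Suppose that such a model is fully viable over a reference filtration with the representation property. By Theorems \ref{full} and \ref{jacod}, it is a subfiltration of an initial enlargement satisfying Jacod's criterion, however it was constructed.

Models can also be combined. Take two expansions of countable type, generated by families $X^1$ and $X^2$ which are conditionally independent given $\F_T$. Their join is of countable type, by Lemma \ref{kernel} applied to $\kappa^1\otimes\kappa^2$.

\medskip\textbf{Jacod's criterion up to a delay.} Let $\GG$ be of countable type, with each $\G_t$ countably generated up to null sets. Apply Theorem \ref{jacod} to the fixed times of a grid of mesh less than $\delta$, with marks generating the $\G_{t_i}$. We obtain $L$ satisfying Jacod's criterion such that $\G_t\subset\F_{(t+\delta)\wedge T}\vee\sigma(L)$ for all $t$. Any positive delay thus removes the obstruction of subsection \ref{tsirelson}.

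\begin{rem}\label{weaker}
Without the representation property, (c) does not imply (a). Let $\F_t$ be trivial for $t<T$, and let $\F_T=\sigma(\zeta)$ with $\zeta$ uniform on $\mathbb{R}/\mathbb{Z}$. Take $\GG=\FF^L$ with $L=\zeta+r$, where $r$ is independent of $\zeta$, is rational, and charges every rational point.

The conditional law of $L$ is carried by $\zeta+\mathbb{Q}$, so no fixed probability dominates it. By Lemma \ref{kernel}, $\GG$ is not of countable type.

On the other hand, if $A$ has positive measure, then $A+\mathbb{Q}$ has full measure, so $\P[\zeta\in A|L]>0$ almost surely. Every finite dimensional price increment $f(\zeta)$ therefore keeps its support when $L$ is known. Viability of a one period market depends only on this support, so (c) holds.
\end{rem}

\appendix
\section{A remark on totally inaccessible jumps}

Theorem 4.3 of the arXiv version of \cite{So1} requires the drift multiplier assumption, a support condition at predictable times, and two integrability conditions. Our Condition \ref{J} also bears on totally inaccessible times. This part of it cannot be omitted.

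Let $T=1$, and let $\FF$ be generated by a standard Poisson process $\Pi$ with first jump time $R$. Put $M_t=\Pi_t-t$, and enlarge $\FF$ initially by the event $B=\{R>1\}$. Then $\Gamma(X)=\varphi\is[M,X]^{\FF\cdot p}$, with
$$
\varphi_t=-1\ \mbox{ on }B,\qquad\varphi_t=\frac{\ind_{\{t\leq R\}}}{e^{1-t}-1}\ \mbox{ on }B^c.
$$
The support condition holds because $\FF$ is quasi-left-continuous. There is no continuous martingale part. The sum of the squares of $\varphi\Delta M/(1+\varphi\Delta M)$ has at most one nonzero term, and that term is at most $1$. So all the conditions of that theorem are met.

However, on $B$ the positive martingale $\mathcal{E}(M)$ equals $e^{-t}$, and the insider can sell it short without limit. Condition \ref{J} fails for $\mathtt{D}=(0,1]\times B$. Similar Poisson examples appear in \cite{AFK}. The gap lies in the proof of Lemma 8.1 of \cite{So1}, where an equation is multiplied by a factor which may vanish on a set charged by the $\FF$ compensator.

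\begin{thebibliography}{99}\small

\bibitem{ABZ} B. Acciaio, J. Backhoff-Veraguas, A. Zalashko. Causal optimal transport and its links to enlargement of filtrations and continuous-time stochastic optimization. \emph{Stochastic Process. Appl.} 130 (2020).

\bibitem{AFK} B. Acciaio, C. Fontana, C. Kardaras. Arbitrage of the first kind and filtration enlargements in semimartingale financial models. \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{Ak} A. Aksamit. Entropy and additional utility of a discrete information disclosed progressively in time. arXiv:2603.24266 (2026).

\bibitem{ACDJ} A. Aksamit, T. Choulli, J. Deng, M. Jeanblanc. No-arbitrage up to random horizon for quasi-left-continuous models. \emph{Finance Stoch.} 21 (2017).

\bibitem{AIS} J. Amendinger, P. Imkeller, M. Schweizer. Additional logarithmic utility of an insider. \emph{Stochastic Process. Appl.} 75 (1998).

\bibitem{ADI} S. Ankirchner, S. Dereich, P. Imkeller. The Shannon information of filtrations and the additional logarithmic utility of insiders. \emph{Ann. Probab.} 34 (2006).

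\bibitem{BG} M. Braverman, A. Garg. Public vs private coin in bounded-round information. \emph{Proc. ICALP} (2014).

\bibitem{BY} P. Br\'emaud, M. Yor. Changes of filtrations and of probability measures. \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978).

\bibitem{CJN} D. Coculescu, M. Jeanblanc, A. Nikeghbali. Default times, no-arbitrage conditions and changes of probability measures. \emph{Finance Stoch.} 16 (2012).

\bibitem{FJS} C. Fontana, M. Jeanblanc, S. Song. On arbitrages arising with honest times. \emph{Finance Stoch.} 18 (2014).

\bibitem{HJMR} P. Harsha, R. Jain, D. McAllester, J. Radhakrishnan. The communication complexity of correlation. \emph{IEEE Trans. Inform. Theory} 56 (2010).

\bibitem{IP} P. Imkeller, N. Perkowski. The existence of dominating local martingale measures. \emph{Finance Stoch.} 19 (2015).

\bibitem{Ja} J. Jacod. Grossissement initial, hypoth\`ese $(H')$ et th\'eor\`eme de Girsanov. \emph{Lecture Notes in Math.} 1118 (1985).

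\bibitem{JS} J. Jacod, A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer (2003).

\bibitem{LE} C. T. Li, A. El Gamal. Strong functional representation lemma and applications to coding theorems. \emph{IEEE Trans. Inform. Theory} 64 (2018).

\bibitem{Me} P.-A. Meyer. Sur un th\'eor\`eme de J. Jacod. \emph{S\'eminaire de Probabilit\'es XII}, Lecture Notes in Math. 649 (1978).

\bibitem{PKW} H. Permuter, Y.-H. Kim, T. Weissman. Interpretations of directed information in portfolio theory, data compression, and hypothesis testing. \emph{IEEE Trans. Inform. Theory} 57 (2011).

\bibitem{Pr} P. Protter. \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer (2005).

\bibitem{Ru} L. R\"uschendorf. On the distributional transform, Sklar's theorem, and the empirical copula process. \emph{J. Statist. Plann. Inference} 139 (2009).

\bibitem{So1} S. Song. Drift operator in a viable expansion of information flow. arXiv:1505.03766 (2015).

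\bibitem{So2} S. Song. Random time with differentiable conditional distribution function. arXiv:1312.5709 (2013).

\bibitem{TS} K. Takaoka, M. Schweizer. A note on the condition of no unbounded profit with bounded risk. \emph{Finance Stoch.} 18 (2014).

\bibitem{Ts} B. Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.} 20 (1975).

\bibitem{VP} R. Venkataramanan, S. S. Pradhan. Source coding with feed-forward: rate-distortion theorems and error exponents for a general source. \emph{IEEE Trans. Inform. Theory} 53 (2007).

\bibitem{Yo} M. Yor. Entropie d'une partition, et grossissement initial d'une filtration. \emph{Lecture Notes in Math.} 1118 (1985).

\end{thebibliography}

\end{document}
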